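\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Quantitative Brownian regularity of the KPZ fixed point]
{A short proof of the quantitative Brownian regularity of the KPZ fixed point}
\author{Claude}
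\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tassopoulos and Sarkar proved a quantitative comparison on compacts between rate two Brownian motion and the spatial increments of the KPZ fixed point with arbitrary finitary initial data. We give a short proof of their theorem, with an explicit exponent. Each finite-dimensional density is written as a Brownian density times a Fredholm minor, and the minor is bounded, uniformly in the number of points, by Hadamard's inequality. For initial data supported in a fixed compact set, the same estimate shows that the Wiener density is bounded in $L^p$ for every finite $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The universality class named after Kardar, Parisi and Zhang \cite{KPZ} consists of growth models whose height functions are expected to share one limit under $1:2:3$ scaling. Matetski, Quastel and Remenik \cite{MQR} obtained this limit, the KPZ fixed point $\fh_t$, from TASEP, and described its transition probabilities by Fredholm determinants. A second description uses the directed landscape $\mathcal L$ of Dauvergne, Ortmann and Vir\'ag \cite{DOV}. By \cite[Corollary 4.2]{NQR}, the fixed point started from $h_0$ can be realised as
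\begin{equation}\label{eq:var}
\fh_t(y)=\sup_{x\in\R}\big(h_0(x)+\mathcal L(x,0;y,t)\big).
\end{equation}
We use \eqref{eq:var} as the definition for the following class of initial data, taken from \cite{SV}.

\begin{definition}
A measurable function $h_0:\R\to\R\cup\{-\infty\}$, not identically $-\infty$, is \emph{$t$-finitary} if it is locally bounded above and $(h_0(x)-x^2/t)/|x|\to-\infty$ as $|x|\to\infty$. Its \emph{support} is the set $\{x:h_0(x)>-\infty\}$.
\end{definition}

Let $\nu$ be the law of the increments of $\fh_t$ on a compact interval, and let $\mu$ be the rate two Wiener measure. Sarkar and Vir\'ag \cite{SV} proved that $\nu\ll\mu$. Hammond \cite[Conjecture 1.3]{Ham} conjectured that the density lies in every $L^p$ with $p<\infty$. In the terminology of \cite{TS}, $\nu$ has \emph{quantitative Brownian regularity with rate function $f$} if $\nu(A)=O(f(\mu(A)))$ over all Borel sets $A$. Tassopoulos and Sarkar \cite[Theorem 6.6]{TS} established this for all finitary data, with $f(\varepsilon)=\exp(-d\log^{\eta}(1/\varepsilon))$ and an unspecified universal $\eta>0$. Their bound is uniform over data supported in a fixed compact set.

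We reprove their theorem and sharpen its uniform part. The precise statements are Theorems \ref{thm:compact} and \ref{thm:main}.

\begin{theorem}[Quantitative Brownian regularity]
For every $t$-finitary $h_0$, the increments of $\fh_t$ on a compact interval have quantitative Brownian regularity with rate function
\[
f(\varepsilon)=\exp\big(-d\log^{1/4}(1/\varepsilon)\big),
\]
where $d>0$ is universal. Uniformly over $h_0$ supported in a fixed compact set, one may take $f(\varepsilon)=\varepsilon\exp\big(M\log^{5/6}(1/\varepsilon)\big)$ for a constant $M$.
\end{theorem}

Both rates come from a single inequality. If $h_0\le0$ is supported in $[-n,n]$ and $H\ge n^2$, then
\begin{equation}\label{eq:introkey}
\PP\Big(\text{the increments of $\fh_1$ lie in $A$, and }\min_{[-n,n]}\fh_1\ge-H\Big)\le e^{CnH^{5/2}}\mu(A).
\end{equation}
The idea behind it is as follows. The formula of \cite{MQR} for the distribution function of $\fh_1$ at $m$ points has the form of a gap probability for a determinantal family of Brownian paths, although the weights may be negative. For a genuine family of non-intersecting paths, the density of the top path at $r$ would be the Brownian density of $r$ times the weight of finding a path at $r$ and none above it. This identity is algebraic, so it survives the loss of positivity. The second factor is a Fredholm minor whose kernel does not depend on the $m$ points. The kernel is entire, hence close to one of low rank, and Hadamard's inequality then gives \eqref{eq:introkey}.

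\subsection{Organisation of the paper}
Section \ref{sec:notation} fixes notation. Section \ref{sec:prelim} states the external inputs, which are the determinantal formula and basic properties of the Airy sheet, and proves four elementary lemmas. We compute the finite-dimensional densities in Section \ref{sec:density} and prove \eqref{eq:introkey} in Section \ref{sec:key}. Section \ref{sec:together} deduces the two rate functions. Section \ref{sec:applications} gives consequences for the Wiener density, and Section \ref{sec:future} records what remains open.

\subsection{Related works}
For narrow wedge data, absolute continuity is due to Corwin and Hammond \cite{CH}. Calvert, Hammond and Hegde \cite{CHH} obtained a rate function with the exponent $5/6$ in that case, and Dauvergne \cite{Dau} found a formula for the density and showed that it is bounded. For general data there are Hammond's patchwork quilt \cite{Ham}, the results of \cite{SV,TS} above, and mutual absolute continuity \cite{TSnull}. All of these works rely on the Brownian Gibbs property.

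The closest work is \cite{TS}. Its proof represents $\fh_1$ by last passage percolation across the Airy line ensemble. It then needs tail bounds for the depth of semi-infinite geodesics, estimates of inverse acceptance probabilities, control of random boundary data, and the $L^p$ bounds for inhomogeneous Brownian last passage percolation from the companion paper \cite{TSb}. None of these is used here. We do keep the final step of \cite{SV,TS}, which localises the initial data using the parabolic shape of the Airy sheet.

Our tools have a long history. Lemma \ref{lem:series} is a form of the path integral formula \cite[Proposition 4.3]{MQR}, which goes back to Pr\"ahofer and Spohn \cite{PS}; see also \cite{BCR}. Lemma \ref{lem:KM} is a variant of the Karlin--McGregor formula \cite{KM}, and the series \eqref{eq:rho} is modelled on Janossy densities \cite{BS}. Polynomial approximation of analytic kernels is a classical way to control Fredholm determinants; compare \cite{HT}. Determinantal formulas were used in \cite{QR13,MQR} to obtain Brownian local limits, and were differentiated in \cite{CHHM} to study near-maxima of the fixed point.

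\section{Notation}\label{sec:notation}

The letters $C,c$ denote universal positive constants whose values may change between occurrences. Numbered constants $C_0,C_1,\dots$ are universal and stay fixed. Brownian motions have rate two unless another rate is specified. Their transition density is
\[
p_\delta(u,v)=(4\pi\delta)^{-1/2}e^{-(u-v)^2/(4\delta)},
\]
and $p_0$ is the identity operator. We write $\mathscr C_0([0,T])$ for the continuous paths vanishing at $0$, and $\mu$ for the Wiener measure on this space. Inequalities between vectors are coordinatewise, so $s\not\le r$ means that $s_l>r_l$ for some $l$.

Throughout Sections \ref{sec:prelim}--\ref{sec:key} we fix an integer $n\ge1$ and a mesh $-n=y_1<\dots<y_m=n$, with gaps $\delta_l=y_{l+1}-y_l$. Let $B$ be a Brownian motion on $[-n,n]$ with $B(-n)=0$, and put $B^*=\max|B|$. The reflection principle gives
\begin{equation}\label{eq:Bstar}
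\E e^{\lambda B^*}\le4e^{2n\lambda^2},\qquad\lambda\ge0.
\end{equation}
For $s\in\R^m$ set
\[
\pi(s)=\prod_{l=1}^{m-1}p_{\delta_l}(s_l,s_{l+1}).
\]
This is the density of $(u+B(y_l))_{l\le m}$ when $u$ is distributed according to Lebesgue measure. For $s^1,\dots,s^k\in\R^m$ we abbreviate $\dd\pi^k=\prod_{i=1}^k\pi(s^i)\,\dd s^i$. Finally, we use the decreasing weight $\theta(u)=e^{-3nu+n|u|}$, which satisfies
\begin{equation}\label{eq:theta}
\theta(-x)=e^{4nx},\qquad\int_{-x}^\infty\theta(u)\,\dd u\le e^{4nx},\qquad x\ge0.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Airy sheet}
The Airy sheet is the random continuous function $\cS(x,y)=\mathcal L(x,0;y,1)$. The function $\mathcal L(x,0;y,t)$ of $(x,y)$ has the law of $t^{1/3}\cS(t^{-2/3}x,t^{-2/3}y)$. Put $\cS^\circ(x,y)=\cS(x,y)+(x-y)^2$. We use three standard facts.
\begin{enumerate}
\item The law of $\cS^\circ$ is invariant under translations of $\R^2$, and $\cS^\circ(0,0)$ has the GUE Tracy--Widom law \cite[Section 1 and Lemma 9.1]{DOV}.
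\item For $x\ge0$ we have $\PP(\cS^\circ(0,0)>x)\le Ce^{-cx^{3/2}}$ and $\PP(\cS^\circ(0,0)<-x)\le Ce^{-cx^3}$; see for instance \cite{RRV}.
\item On $[0,1]^2$ the function $\cS^\circ$ is H\"older-$\frac13$, with a random constant $\mathfrak C$ such that $\PP(\mathfrak C>x)\le Ce^{-cx^{3/2}}$. This is a weak form of \cite[Proposition 1.6]{DOV}.
\end{enumerate}

\begin{lemma}\label{lem:tails}
For every translate $\Gamma$ of $[0,1]^2$ and every $x\ge1$,
\[
\PP\Big(\sup_\Gamma|\cS^\circ|>x\Big)\le Ce^{-cx^{3/2}},\qquad
\PP\Big(\inf_\Gamma\cS^\circ<-x\Big)\le Ce^{-cx^3}.
\]
\end{lemma}

\begin{proof}
By (1) we may take $\Gamma=[0,1]^2$. Choose a grid of at most $Cx^{12}$ points that comes within $x^{-6}$ of every point of $\Gamma$. By (3), outside an event of probability at most $Ce^{-cx^3}$ we have $\mathfrak C\le x^2$, and then every value of $\cS^\circ$ on $\Gamma$ is within $1$ of a value on the grid. Now use (1), (2) and a union bound over the grid.
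\end{proof}

\subsection{Brownian bridge lemmas}
For $r,s\in\R^m$ define
\[
q_r(s)=\one\{s<r\}\prod_{l=1}^{m-1}\Big(1-e^{-(r_l-s_l)(r_{l+1}-s_{l+1})/(2\delta_l)}\Big).
\]
Join the points $(y_l,s_l)$ by independent Brownian bridges of rate four. By the reflection principle, $q_r(s)$ is the probability that this path stays below the linear interpolation of $r$. Note that $q_r(s)$ is non-decreasing in $r$, and that $\one\{s\not\le r\}\le1-q_r(s)$.

\begin{lemma}\label{lem:mass}
If $H\ge n^2$ and $\min_l r_l\ge-H$, then
\[
\int\theta(s_1)\theta(s_m)\big(1-q_r(s)\big)\pi(s)\,\dd s\le e^{C_0nH}.
\]
\end{lemma}

\begin{proof}
By monotonicity we may take $r=(-H,\dots,-H)$. Write $s_l=u+B(y_l)$, and let $\bar B$ be the linear interpolation of $B$ along the mesh. Given $s$, the path $u+\bar B+\sqrt2(B-\bar B)$ joins the points $(y_l,s_l)$ by independent rate four bridges. It is at most $u+2B^*$, so it can reach $-H$ only if $u\ge-H-2B^*$. In that case $s_m\ge-H-3B^*$. By \eqref{eq:theta} and \eqref{eq:Bstar}, the integral is at most
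\[
\E\Big[\theta(-H-3B^*)\int_{-H-2B^*}^\infty\theta(u)\,\dd u\Big]\le e^{8nH}\,\E e^{20nB^*}\le4e^{8nH+800n^3}.
\]
Since $n^3\le nH$, the lemma follows.
\end{proof}

The next lemma singles out the top path among $j$ paths whose endpoints are weighted antisymmetrically.

\begin{lemma}\label{lem:KM}
Let $\Psi=\Psi(s^1_1,\dots,s^j_1;s^1_m,\dots,s^j_m)$ be bounded, measurable, compactly supported, and antisymmetric in each of its two groups of $j$ arguments. Then for all $r\in\R^m$,
\[
\int\Psi\prod_{i=1}^j\one\{s^i\le r\}\,\dd\pi^j
=j\int\Psi\,\one\{s^1\le r\}\prod_{i=2}^jq_{s^1}(s^i)\,\dd\pi^j.
\]
\end{lemma}

\begin{proof}
Assume $j\ge2$, the case $j=1$ being trivial. For any kernels $\kappa_l$ with $|\kappa_l|\le p_{\delta_l}$,
\begin{equation}\label{eq:sort}
\int\Psi\prod_{i=1}^j\prod_{l=1}^{m-1}\kappa_l(s^i_l,s^i_{l+1})\,\dd s
=j!\int_{s^1>\dots>s^j}\Psi\prod_{l=1}^{m-1}\det\big[\kappa_l(s^i_l,s^{i'}_{l+1})\big]_{i,i'=1}^j\,\dd s.
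\end{equation}
To see this, let $\sigma_l(i)$ be the rank of $s^i_l$ among $s^1_l,\dots,s^j_l$. Sorting these numbers for each $l$ multiplies $\Psi$ by $\sgn\sigma_1\sgn\sigma_m=\prod_{l<m}\sgn(\sigma_{l+1}\sigma_l^{-1})$. The sums over the permutations $\sigma_{l+1}\sigma_l^{-1}$ produce the determinants, and the sum over $\sigma_1$ produces $j!$.

Apply \eqref{eq:sort} with $\kappa_l(x,x')=\one\{x\le r_l,\,x'\le r_{l+1}\}\,p_{\delta_l}(x,x')$. On the ordered region the indicators reduce to $\one\{s^1\le r\}$. Clearing the first column of each determinant gives
\[
\det\big[p_{\delta_l}(s^i_l,s^{i'}_{l+1})\big]_{i,i'=1}^j
=p_{\delta_l}(s^1_l,s^1_{l+1})\det\big[\tilde p_l(s^i_l,s^{i'}_{l+1})\big]_{i,i'=2}^j,
\]
where
\[
\tilde p_l(x,x')=p_{\delta_l}(x,x')-\frac{p_{\delta_l}(x,s^1_{l+1})\,p_{\delta_l}(s^1_l,x')}{p_{\delta_l}(s^1_l,s^1_{l+1})}
=p_{\delta_l}(x,x')\Big(1-e^{-(s^1_l-x)(s^1_{l+1}-x')/(2\delta_l)}\Big).
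\]
Now fix $s^1$ and read \eqref{eq:sort} from right to left for the $j-1$ paths $s^2,\dots,s^j$, with $\kappa_l(x,x')=\one\{x<s^1_l,\,x'<s^1_{l+1}\}\,\tilde p_l(x,x')$. The product of these kernels along $s^i$ is $q_{s^1}(s^i)\pi(s^i)$, and the remaining constant is $j!/(j-1)!=j$.
\end{proof}

\subsection{The determinantal formula}\label{sec:formula}
From here to the end of Section \ref{sec:key}, we assume that $h_0\le0$ has non-empty support contained in $[-n,n]$, and we write $\fh=\fh_1$. As $\cS$ is continuous, so is $\fh$, and passing to the upper semicontinuous envelope of $h_0$ does not change $\fh$. We therefore take $h_0$ upper semicontinuous. Define a measure on $\R^2$ by
\[
Q(\dd z,\dd z')=\dd z\;\PP\big(z+B(y)\le h_0(y)\text{ for some }y\in[-n,n],\ z+B(n)\in\dd z'\big).
\]
For $\sigma\in\R$ and $w\in\mathbb C$ let
\begin{equation}\label{eq:phi}
\phi_\sigma(w)=e^{2\sigma^3/3+\sigma w}\Ai(w+\sigma^2)
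=\frac1{2\pi\mathrm i}\int_{\lambda+\mathrm i\R}e^{\zeta^3/3+\sigma\zeta^2-w\zeta}\,\dd\zeta,\qquad\lambda>-\sigma.
\end{equation}
The following is the formula that defines the KPZ fixed point in \cite{MQR}. For its form with compactly supported data, see \cite[Section 4.1]{MQR} or \cite[Section 1.1]{QR22}. It applies to \eqref{eq:var} by \cite[Corollary 4.2]{NQR}.

\begin{theorem}[Matetski--Quastel--Remenik]\label{thm:MQR}
For $r\in\R^m$, the probability $F(r)=\PP(\fh(y_l)\le r_l\text{ for all }l)$ equals the Fredholm determinant $\det(I+P-G)$ on $\bigoplus_{l=1}^mL^2(r_l,\infty)$, where $P_{ij}=p_{y_j-y_i}\one\{i<j\}$ and
\begin{equation}\label{eq:G}
G_{ij}(u,v)=\int\phi_{-n-y_i}(u-z)\,\phi_{y_j-n}(v-z')\,Q(\dd z,\dd z').
\end{equation}
\end{theorem}

We will work with the single kernel $R=G_{m1}$, which does not depend on the mesh:
\[
R(v,u)=\int\phi_{-2n}(v-z)\,\phi_{-2n}(u-z')\,Q(\dd z,\dd z').
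\]

\begin{lemma}\label{lem:R}
For $u\in\R$ the function $R(\cdot,u)$ is entire, and for all $\lambda\ge3n$ and $v\in\mathbb C$,
\begin{equation}\label{eq:Rcomplex}
|R(v,u)|\le\exp\big(C\lambda^3-\lambda\re v+(\im v)^2/\lambda-3nu\big).
\end{equation}
In particular, for real $u$ and $v$,
\begin{equation}\label{eq:Rreal}
|R(v,u)|\le e^{Cn^3-n|v|}\,\theta(v)\theta(u).
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=-2n$ and $\zeta=\lambda+\mathrm i\xi$ in \eqref{eq:phi}. Since $\lambda-2n\ge\lambda/3$, the exponent has real part at most $\lambda^3/3-\lambda\xi^2/3-\lambda\re w+\xi\im w$. Integrating over $\xi$ gives
\begin{equation}\label{eq:phibound}
|\phi_{-2n}(w)|\le\exp\big(\lambda^3-\lambda\re w+(\im w)^2/\lambda\big).
\end{equation}
Because $h_0\le0$, the event in the definition of $Q$ forces $z\le B^*$. Also $z'\le z+B^*$. So for $\lambda,\lambda'\ge0$ with $\lambda+\lambda'\ge1$,
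\begin{equation}\label{eq:Qbound}
\int e^{\lambda z+\lambda'z'}Q(\dd z,\dd z')\le\E\int_{-\infty}^{B^*}e^{(\lambda+\lambda')z+\lambda'B^*}\dd z\le4e^{8n(\lambda+\lambda')^2}.
\end{equation}
In the definition of $R$, apply \eqref{eq:phibound} with parameter $\lambda$ to the first factor and with parameter $3n$ to the second. Then \eqref{eq:Qbound} with $\lambda'=3n$ gives \eqref{eq:Rcomplex}. The domination is locally uniform in $v$, so $R(\cdot,u)$ is entire. Taking $\lambda=3n$ gives \eqref{eq:Rreal}.
\end{proof}

The contour integral in \eqref{eq:phi} shows that $p_\delta\phi_\sigma=\phi_{\sigma+\delta}$ for $\delta\ge0$. By Fubini's theorem, justified by \eqref{eq:phibound} and \eqref{eq:Qbound}, we obtain
\begin{equation}\label{eq:GR}
G_{ij}=p_{y_m-y_i}\,R\,p_{y_j-y_1},
\end{equation}
where the compositions are taken over all of $\R$.

\section{Finite-dimensional densities of the KPZ fixed point}\label{sec:density}

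In this section we differentiate $F$ in all $m$ variables. For $s^1,\dots,s^k\in\R^m$ put
\[
D=D(s^1,\dots,s^k)=\det\big[R(s^i_m,s^j_1)\big]_{i,j=1}^k.
\]
This function is antisymmetric in the starting points $s^i_1$ and, separately, in the endpoints $s^i_m$. It is therefore symmetric in the paths $s^i$. We first rewrite Theorem \ref{thm:MQR} as a sum over paths.

\begin{lemma}\label{lem:series}
For all $r\in\R^m$,
\[
F(r)=1+\sum_{k\ge1}\frac{(-1)^k}{k!}F_k(r),\qquad\text{where}\quad F_k(r)=\int D\prod_{i=1}^k\one\{s^i\not\le r\}\,\dd\pi^k.
\]
\end{lemma}

\begin{proof}
Multiply $P_{ij}(u,v)$ and $G_{ij}(u,v)$ by $e^{(iu-jv)/m}$. This conjugation changes neither the Fredholm series nor any cyclic integral, and it makes each entry a product of two Hilbert--Schmidt kernels. For $P_{ij}$, split the heat kernel into two halves, and multiply them by $e^{-(i+1/2)w/m}$ and $e^{(i+1/2)w/m}$ respectively, where $w$ is the intermediate variable. For $G_{ij}$, read \eqref{eq:G} as a factorisation through $L^2(Q)$. Then use \eqref{eq:Qbound} and the bound $|\phi_\sigma(w)|\le e^{Cn^3-3nw}$ for real $w$ and $\sigma\in[-2n,0]$, which follows from \eqref{eq:phibound} by convolving with $p_{\sigma+2n}$.

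Thus $P$ and $G$ are trace class. Since $P$ is nilpotent, $\det(I+P)=1$, and so $F(r)=\det(I-T)$ with $T=(I+P)^{-1}G$.

Expand $(I+P)^{-1}$ as a finite geometric series and substitute \eqref{eq:GR} into $\tr T^k$. Writing $\chi_l=\one_{(r_l,\infty)}$, the kernel that stands between two successive copies of $R$ is
\[
\sum_{j\ge1}(-1)^{j-1}\sum_{l_1<\dots<l_j}p_{y_{l_1}-y_1}\,\chi_{l_1}\,p_{y_{l_2}-y_{l_1}}\,\chi_{l_2}\cdots\chi_{l_j}\,p_{y_m-y_{l_j}}.
\]
By inclusion--exclusion, this is the density of $(s_1,s_m)$ under $\one\{s\not\le r\}\pi(s)\,\dd s$. Hence
\[
\tr T^k=\int R(s^1_m,s^2_1)R(s^2_m,s^3_1)\cdots R(s^k_m,s^1_1)\prod_{i=1}^k\one\{s^i\not\le r\}\,\dd\pi^k.
\]
All the integrals involved converge absolutely, by \eqref{eq:Rreal} and Lemma \ref{lem:mass}. Finally, the Plemelj--Smithies formula \cite[Chapter 5]{Sim} reads
\[
\det(I-T)=1+\sum_{k\ge1}\frac{(-1)^k}{k!}\sum_{\sigma\in S_k}\sgn\sigma\prod_{\text{cycles $\gamma$ of }\sigma}\tr T^{|\gamma|}.
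\]
Expanding $D$ over permutations shows that the inner sum is $F_k(r)$.
\end{proof}

\begin{proposition}\label{prop:density}
The vector $(\fh(y_1),\dots,\fh(y_m))$ has density $\rho(r)\pi(r)$, where
\begin{equation}\label{eq:rho}
\rho(r)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int D(r,s^1,\dots,s^k)\prod_{i=1}^k\big(1-q_r(s^i)\big)\,\dd\pi^k.
\end{equation}
\end{proposition}

\begin{proof}
Fix a bounded box $\Pi=\prod_l(r'_l,r''_l]$. Let $\Delta$ denote the alternating sum over its corners, so that $\Delta F$ is the probability that the vector lies in $\Pi$. We claim that for $k\ge1$,
\begin{equation}\label{eq:claim}
\Delta F_k=-k\int D\,\one\{s^1\in\Pi\}\prod_{i=2}^k\big(1-q_{s^1}(s^i)\big)\,\dd\pi^k.
\end{equation}
By \eqref{eq:Rreal}, Lemma \ref{lem:mass} and dominated convergence, it suffices to prove this with $R$ replaced by $R\one_{[-W,W]^2}$ for finite $W$. Then $D$ is a bounded, compactly supported function of the starting points and endpoints.

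Expand $\prod_i(1-\one\{s^i\le r\})$, use the symmetry of $D$, and apply Lemma \ref{lem:KM} to $s^1,\dots,s^j$ with the other paths held fixed. Since $j\binom kj=k\binom{k-1}{j-1}$, we get
\begin{align*}
F_k(r)-\int D\,\dd\pi^k
&=\sum_{j=1}^k(-1)^j\binom kj\int D\prod_{i=1}^j\one\{s^i\le r\}\,\dd\pi^k\\
&=-k\sum_{j=1}^k(-1)^{j-1}\binom{k-1}{j-1}\int D\,\one\{s^1\le r\}\prod_{i=2}^jq_{s^1}(s^i)\,\dd\pi^k\\
&=-k\int D\,\one\{s^1\le r\}\prod_{i=2}^k\big(1-q_{s^1}(s^i)\big)\,\dd\pi^k.
\end{align*}
The operation $\Delta$ annihilates constants and turns $\one\{s^1\le r\}$ into $\one\{s^1\in\Pi\}$. This proves \eqref{eq:claim}.

Hadamard's inequality, \eqref{eq:Rreal} and Lemma \ref{lem:mass} show that the series \eqref{eq:rho} converges uniformly on $\Pi$. Multiply \eqref{eq:claim} by $(-1)^k/k!$ and sum over $k$. By Lemma \ref{lem:series}, the result is $\Delta F=\int_\Pi\rho(r)\pi(r)\,\dd r$.
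\end{proof}

\section{Regularity of the KPZ fixed point above a fixed level}\label{sec:key}

Applied directly to \eqref{eq:rho}, Hadamard's inequality gives a bound that is doubly exponential in the depth $H$. We do better by first removing a part of $R$ of rank $O(H^{3/2})$.

\begin{lemma}\label{lem:det}
Let $H\ge n^2$ and $Z=e^{C_0nH}$. For all $k\ge1$ and all real $u_1,v_1,\dots,u_k,v_k$,
\[
\Big|\det\big[R(v_i,u_j)\big]_{i,j=1}^k\Big|\le e^{CnH^{5/2}}\bigg(\frac{2\sqrt k}{Z}\bigg)^k\prod_{i=1}^k\theta(u_i)\theta(v_i).
\]
\end{lemma}

\begin{proof}
Put $\tilde R(v,u)=R(v,u)/(\theta(v)\theta(u))$. By \eqref{eq:Rreal} we have $|\tilde R(v,u)|\le e^{CnH-n|v|}$. So with $J=C_1H$ and $C_1$ large enough, $|\tilde R(v,u)|\le1/Z$ whenever $|v|>J$.

Next take $\lambda=3\sqrt H$ in \eqref{eq:Rcomplex}. This gives $|R(v,u)|\le e^{CH^{3/2}}\theta(u)$ on the circle $|v|=2J$. Let $R_N(\cdot,u)$ be the Taylor polynomial of $R(\cdot,u)$ at $0$ of degree $N-1$. By Cauchy's estimates,
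\[
|R(v,u)-R_N(v,u)|\le2^{1-N}e^{CH^{3/2}}\theta(u),\qquad v\in[-J,J].
\]
Since $n\le\sqrt H$, both $Z$ and $\max_{[-J,J]}1/\theta$ are at most $e^{CH^{3/2}}$. Hence for $N=\lceil C_2H^{3/2}\rceil$ with $C_2$ large enough, the right side is at most $\theta(v)\theta(u)/Z$.

We have thus written $\tilde R=R'+R''$, where
\[
R'(v,u)=\one\{|v|\le J\}\frac{R_N(v,u)}{\theta(v)\theta(u)},\qquad|R''|\le1/Z,\qquad|R'|\le|\tilde R|+1/Z\le e^{CnH}.
\]
The functions $R'(v,\cdot)$ span a space of dimension at most $N$. By linearity in the rows, $\det[\tilde R(v_i,u_j)]$ is a sum of $2^k$ determinants in which each row comes from $R'$ or from $R''$. Those with more than $N$ rows from $R'$ vanish. By Hadamard's inequality, each of the others has absolute value at most $k^{k/2}Z^{-k}(Ze^{CnH})^N$. It remains to note that $(Ze^{CnH})^N\le e^{CnH^{5/2}}$.
\end{proof}

\begin{theorem}\label{thm:key}
Let $h_0\le0$ have non-empty support contained in $[-n,n]$. Let $H\ge n^2$ and $-n\le a<b\le n$. Then for every Borel set $A\subseteq\mathscr C_0([0,b-a])$,
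\[
\PP\Big(\fh_1(a+\cdot)-\fh_1(a)\in A,\ \min_{[-n,n]}\fh_1\ge-H\Big)\le e^{CnH^{5/2}}\mu(A).
\]
\end{theorem}

\begin{proof}
Suppose that $\min_lr_l\ge-H$. Insert Lemmas \ref{lem:det} and \ref{lem:mass} into \eqref{eq:rho}. The $k$ integrations contribute at most $Z^k$, and the determinant of size $k+1$ contributes $Z^{-k-1}$. Since $\theta(r_m)\le e^{4nH}$, we obtain
\[
\rho(r)\le e^{CnH^{5/2}}\theta(r_1)\theta(r_m)\sum_{k\ge0}\frac{(2\sqrt{k+1})^{k+1}}{k!}\le e^{CnH^{5/2}}\theta(r_1).
\]
The constant does not depend on the mesh.

Let $A$ depend on finitely many coordinates, and choose a mesh containing $a$ and the corresponding points of $[a,b]$. For each fixed $r_1$, the increments of $r$ under $\pi$ are Brownian. So Proposition \ref{prop:density} bounds the probability in the statement by
\[
e^{CnH^{5/2}}\mu(A)\int_{-H}^\infty\theta(r_1)\,\dd r_1,
\]
and the integral is at most $e^{4nH}$. Such sets $A$ form an algebra that generates the Borel sets, and the sets satisfying the inequality form a monotone class. The inequality therefore holds for all Borel $A$.
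\end{proof}

\section{Putting it all together: the two rate functions}\label{sec:together}

Fix $t>0$ and $y_0>0$. For $-y_0\le a<b\le y_0$, let $\nu$ be the law of $\fh_t(a+\cdot)-\fh_t(a)$ on $\mathscr C_0([0,b-a])$. The right sides of the two bounds below are read as $0$ when $\mu(A)=0$.

In both proofs we take $t=1$. This loses nothing, because the rescaling $f\mapsto t^{-1/3}f(t^{2/3}\,\cdot)$ preserves Wiener measure, maps $t$-finitary data to $1$-finitary data, and takes $\fh_t$ to the fixed point at time $1$ started from the rescaled data. We may also add a constant to $h_0$ without changing $\nu$. We write $\Lambda=\log(1/\mu(A))$.

\begin{theorem}\label{thm:compact}
Let $K\subset\R$ be compact. There is a constant $M=M(t,y_0,K)$ such that, for every finitary $h_0$ supported in $K$, all $a,b$ as above and every Borel set $A$,
\[
\nu(A)\le M\mu(A)\exp\big(M\log^{5/6}(1/\mu(A))\big).
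\]
\end{theorem}

\begin{proof}
Choose $n$ with $K\cup[-y_0,y_0]\subseteq[-n,n]$. Normalise so that $\sup h_0=0$, and pick $x_0$ with $h_0(x_0)\ge-1$. Taking $x=x_0$ in \eqref{eq:var} gives
\[
\min_{[-n,n]}\fh_1\ge-1-4n^2+\inf_{[-n,n]^2}\cS^\circ.
\]
For $H\ge10n^2$ we have $H-1-4n^2\ge H/2$. Theorem \ref{thm:key} and Lemma \ref{lem:tails} then give
\[
\nu(A)\le e^{CnH^{5/2}}\mu(A)+Cn^2e^{-cH^3}.
\]
If $\mu(A)=0$, let $H\to\infty$. Otherwise take $H=10n^2+(\Lambda/c)^{1/3}$. The second term is then at most $Cn^2\mu(A)$, and the first has the required form.
\end{proof}

\begin{theorem}\label{thm:main}
There is a universal $d>0$ with the following property. For every $t$-finitary $h_0$ there is a constant $M=M(t,y_0,h_0)$ such that, for all $a,b$ as above and every Borel set $A$,
\[
\nu(A)\le M\exp\big(-d\log^{1/4}(1/\mu(A))\big).
\]
Moreover, $M$ can be chosen uniformly over all $h_0$ supported in a fixed compact set.
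\end{theorem}

\begin{proof}
The last assertion follows from Theorem \ref{thm:compact}. For the first, normalise so that $h_0(x_0)=0$ for some $x_0$. Since $h_0$ is $1$-finitary, there is a constant $M_0$ such that $h_0(x)\le M_0+x^2-(2y_0+1)|x|$ for all $x$. Consequently
\begin{equation}\label{eq:growth}
h_0(x)-(x-y)^2\le M_0-|x|,\qquad x\in\R,\ |y|\le y_0.
\end{equation}
For an integer $n\ge4$, consider the event
\[
E_n=\big\{|\cS^\circ(x,y)|\le\tfrac14\max(|x|,n)\text{ for all }x\in\R,\ |y|\le n\big\}.
\]
Lemma \ref{lem:tails} and a union bound over unit squares give
\[
\PP(E_n^c)\le Cn\sum_{j\in\mathbb Z}e^{-c\max(|j|,n)^{3/2}}\le Ce^{-cn^{3/2}}.
\]

Choose $n_0\ge\max(4,y_0,|x_0|)$ with $n_0/2>M_0+(|x_0|+y_0)^2$, and let $n\ge n_0$. Set $g=h_0-2n^2$ on $[-n,n]$ and $g=-\infty$ elsewhere, so that $g\le0$. Let $\fh^g$ be the fixed point at time $1$ started from $g$, built from the same Airy sheet.

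On $E_n$, for $|x|>n$ and $|y|\le y_0$, the bound \eqref{eq:growth} gives
\[
h_0(x)+\cS(x,y)\le M_0-\tfrac34n<-(|x_0|+y_0)^2-\tfrac14n\le h_0(x_0)+\cS(x_0,y).
\]
So points with $|x|>n$ do not contribute to \eqref{eq:var}, and $\fh_1=\fh^g+2n^2$ on $[-y_0,y_0]$. On $E_n$ we also have
\[
\fh^g(y)\ge g(x_0)+\cS(x_0,y)\ge-7n^2,\qquad|y|\le n.
\]
Theorem \ref{thm:key}, applied to $g$ with $H=7n^2$, now yields
\[
\nu(A)\le e^{C_3n^6}\mu(A)+Ce^{-cn^{3/2}},\qquad n\ge n_0.
\]
If $\mu(A)=0$, let $n\to\infty$. Otherwise take $n=\lfloor(\Lambda/(2C_3))^{1/6}\rfloor$. If this is at least $n_0$, then
\[
\nu(A)\le e^{-\Lambda/2}+Ce^{-c\Lambda^{1/4}}\le Ce^{-d\Lambda^{1/4}}.
\]
If it is not, then $\Lambda\le2C_3n_0^6$, and the bound follows from $\nu(A)\le1$ after enlarging $M$.
\end{proof}

\section{Applications}\label{sec:applications}

Theorem \ref{thm:main} includes the statement $\nu\ll\mu$, so the density $X=\dd\nu/\dd\mu$ exists. The first part of the next corollary recovers the finiteness of entropy proved in \cite{TS}. The second part is the conclusion of Hammond's conjecture for compactly supported data.

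\begin{corollary}
\begin{enumerate}
\item For every $t$-finitary $h_0$,
\[
\int X\exp\big(\tfrac d2\log^{1/4}(X\vee1)\big)\,\dd\mu<\infty.
\]
In particular, $\nu$ has finite entropy relative to $\mu$.
\item If $h_0$ is supported in a compact set $K$, then $\|X\|_{L^p(\mu)}$ is bounded in terms of $p,t,y_0,K$, for every $p\in[1,\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $A_x=\{X>x\}$, so that $x\mu(A_x)\le\nu(A_x)\le1$. For $x\ge1$, Theorem \ref{thm:main} gives $\nu(A_x)\le M\exp(-d\log^{1/4}x)$. Integrating this tail bound proves (1).

For (2), suppose that $\mu(A_x)>0$. Theorem \ref{thm:compact} gives $x\le M\exp(M\log^{5/6}(1/\mu(A_x)))$. Hence
\[
\mu(A_x)\le\exp\Big(-\big(M^{-1}\log(x/M)\big)^{6/5}\Big),\qquad x\ge M,
\]
and this decays faster than any power of $x$.
\end{proof}

\section{Future directions}\label{sec:future}

We have not optimised the exponent $1/4$. It balances the cost $e^{Cn^6}$ of a window of width $2n$ against the probability $e^{-cn^{3/2}}$ that the window is too small. Because the cost grows with $n$, the argument does not settle Hammond's conjecture for data of unbounded support, such as flat data. One possible route is to estimate the minor \eqref{eq:rho} for such data without localising. It would also be interesting to know whether $X$ is bounded for all compactly supported data, as it is for the narrow wedge \cite{Dau}.

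\end{document}
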